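\documentclass[11pt,leqno]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assu}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{\varepsilon}
\newcommand{\TV}{\mathrm{TotVar}\,}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\step}[1]{\smallskip\noindent{\sc Step #1:}}

\begin{document}

\title[Local limit of nonlocal traffic models]{Local limit of nonlocal traffic models:\\ Ole\u{\i}nik estimate, total variation bound\\ and convergence for arbitrary data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\rightskip .85cm \leftskip .85cm \parindent 0pt \footnotesize
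{\sc Abstract.} We study traffic models in which the speed depends on a weighted average of the density ahead, in the limit where the kernel concentrates. For the kernels and velocities considered by Colombo, Crippa, Marconi and Spinolo, we prove an Ole\u{\i}nik-type estimate that holds for every initial density and every size of the kernel. We also prove their conjecture that the total variation of the density stays bounded when the initial datum is bounded away from $0$. Next, we show that the averaged density converges strongly to the entropy solution for every monotone kernel and every nonincreasing Lipschitz velocity. The density itself converges strongly under further conditions that allow for the constant kernel, and a counter-example shows that some condition is needed.

\medskip
{\sc Keywords:} nonlocal conservation law, traffic model, singular limit, Ole\u{\i}nik estimate, total variation.

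\medskip
{\sc MSC (2020):} 35L65.\par}

\section{Introduction}
This paper concerns the Cauchy problem
\begin{equation}\label{e:nl}
\partial_t u_\ee+\partial_x\big[u_\ee V(w_\ee)\big]=0,\qquad w_\ee:=u_\ee\ast\eta_\ee,\qquad u_\ee(0,\cdot)=u_0,
\end{equation}
where $\eta_\ee(x)=\eta(x/\ee)/\ee$ and the convolution acts on the space variable. In traffic models~\cite{BG}, $u_\ee$ is the density of cars, $V$ is their speed, and $w_\ee$ is the density that a driver perceives on the road ahead. The formal limit as $\ee\to0^+$ is
\begin{equation}\label{e:cl}
\partial_t \bar u+\partial_x f(\bar u)=0,\qquad f(u):=uV(u),\qquad \bar u(0,\cdot)=u_0,
\end{equation}
and $\bar u$ will always denote the entropy solution of this problem. Whether $u_\ee$ converges to $\bar u$ was asked in~\cite{ACT}. For general kernels it does not~\cite{CCS}. The natural setting for a positive answer is the following one, where the maximal density is normalized to $1$.

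\begin{assu}\label{A1}
The datum $u_0$ is measurable and $0\le u_0\le1$. The function $V$ is Lipschitz continuous and nonincreasing on $[0,1]$. The kernel $\eta$ is bounded, nonnegative, nondecreasing on $]-\infty,0]$, zero on $]0,+\infty[$, and has unit integral.
\end{assu}

The closest known results in this setting are as follows. We write $\Lip^-h:=\sup_{x<y}\frac{h(x)-h(y)}{y-x}$.
\begin{itemize}
\item For the exponential kernel, Bressan and Shen~\cite{BS1,BS2} proved a total variation bound and convergence for $BV$ data bounded away from $0$. Convergence for all $BV$ data is in~\cite{CCDKP}. Ole\u{\i}nik-type estimates for this kernel, under restrictions on $V$ or on the datum, are in~\cite{Many}.
\item Colombo, Crippa, Marconi and Spinolo~\cite{CCMS1} considered kernels with $\eta\le D\eta'$ and concave velocities with $V'\le-\delta$. They proved that $\Lip^-u_\ee(t,\cdot)\le 1/(2\delta t)$, and deduced convergence, provided that $\TV u_0<\infty$, $\inf u_0>0$, $\Lip^-u_0\le L$ and $\ee<\inf u_0/(2DL)$. They showed that $\TV u_\ee(t,\cdot)$ can be unbounded as $\ee\to0^+$ if $\inf u_0=0$. They conjectured that it is locally bounded for every $BV$ datum with $\inf u_0>0$ (Conjecture~7 in the arXiv version of~\cite{CCMS1}).
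\item For convex kernels and $BV$ data, the same authors~\cite{CCMS2} proved strong convergence of $w_\ee$. For suitable convex kernels and integrable data, De Nitti and Huang~\cite{DH} deduced strong convergence of $u_\ee$.
\item Coclite, De Nitti and Huang~\cite{CDH} proved strong convergence of $w_\ee$ for integrable data when $f$ is affine on no interval, in two cases: $\eta'>0$ a.e.\ on $]-\infty,0[$, or $\eta=\one_{[-1,0]}$ and $V(u)=1-u$. They obtained strong convergence of $u_\ee$ for the exponential kernel.
\item Keimer and Pflug~\cite{KP} proved weak-$\ast$ convergence of $u_\ee$ and $w_\ee$ under Assumption~\ref{A1} alone, and for more general models, by passing to Hamilton--Jacobi equations.
\end{itemize}

Our first two results use the following hypotheses. They are implied by those of~\cite{CCMS1}, because $V''\le0$ and $V'\le-\delta$ give $f''\le-2\delta$.

\begin{assu}\label{A2}
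There are constants $\delta,D>0$ such that $V\in C^2([0,1])$ satisfies $V'\le-\delta$ and $f''\le-2\delta$, and $\eta$ is Lipschitz continuous on $]-\infty,0]$ with $\eta\le D\eta'$ a.e.\ there.
\end{assu}

Under this assumption $m_\eta:=\int|x|\eta(x)\,dx$ is finite, and
$\tilde\eta(x):=m_\eta^{-1}\one_{]-\infty,0]}(x)\int_{-\infty}^x\eta$
is a kernel with unit integral. We rescale it in the same way as $\eta$.

\begin{theorem}\label{t:ol}
Let Assumptions~\ref{A1} and~\ref{A2} hold, and set $A:=\max|V'|$ and $K:=A^2D/\delta^3$. For every $\ee>0$ and $t>0$,
\begin{equation}\label{e:ol}
u_\ee(t,\cdot)-w_\ee(t,\cdot)\le\frac{K\ee}{t}\quad\text{a.e.},
\qquad\text{or equivalently}\qquad
\Lip^-\big(u_\ee(t,\cdot)\ast\tilde\eta_\ee\big)\le\frac{K}{m_\eta t}.
\end{equation}
\end{theorem}

The datum may be rough and may vanish, and $\ee$ is unrestricted. Unlike the estimate of~\cite{CCMS1}, \eqref{e:ol} bounds the slope of an average of $u_\ee$. For general data this is unavoidable, since downward jumps of $u_0$ persist in $u_\ee$. For the exponential kernel the average is $w_\ee$. The order $\ee/t$ is optimal, as one sees in the limit from a centered rarefaction wave. The estimate fails for $\eta=\one_{[-1,0]}$, since $\ee$-periodic data are then translated rigidly.

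The second result proves the conjecture of~\cite{CCMS1}. The bound is global in space and time, and linear in the total variation of the datum.

\begin{theorem}\label{t:tv}
Let Assumptions~\ref{A1} and~\ref{A2} hold, and assume that $u_0\ge m>0$. There is a constant $C$, depending only on $V$, $\eta$ and $m$, such that
\[
\TV u_\ee(t,\cdot)\le C\,\TV u_0\qquad\text{for every $t\ge0$ and every $\ee>0$.}
\]
\end{theorem}

By the blow-up example in~\cite{CCMS1}, the condition $m>0$ cannot be dropped. We now turn to convergence, for which Assumption~\ref{A2} is not needed.

\begin{theorem}\label{t:conv}
Let Assumption~\ref{A1} hold, and let $\ee\to0^+$.
\begin{itemize}
\item[i)] For every $t\ge0$, $w_\ee(t,\cdot)\to\bar u(t,\cdot)$ strongly in $L^1_\loc(\R)$.
\item[ii)] Assume that the derivative of $\eta$ has a nonzero absolutely continuous part, and that $V'$ has negative essential supremum on every compact subset of $]0,1[$. Then $u_\ee\to\bar u$ strongly in $L^1_\loc([0,+\infty[\times\R)$.
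\item[iii)] Assume that $V\in C^3([0,1])$ and that $V'<0$ and $f''<0$ on $[0,1]$. Then, with no further condition on $\eta$, $u_\ee(t,\cdot)\to\bar u(t,\cdot)$ strongly in $L^1_\loc(\R)$ for every $t\ge0$.
\end{itemize}
\end{theorem}

Part i) removes all the additional hypotheses of~\cite{CCMS2,CDH} on the kernel, the flux and the datum. Part iii) applies to the constant kernel. Combining part i) with Theorem~\ref{t:ol}, we extend the convergence result of~\cite{CCMS1} to all data.

\begin{corollary}\label{c:conv}
Let Assumptions~\ref{A1} and~\ref{A2} hold. For all $\ee,t,R>0$,
\[
\|u_\ee(t,\cdot)-w_\ee(t,\cdot)\|_{L^1(]-R,R[)}\le\big(2m_\eta+6KR/t\big)\,\ee .
\]
In particular $u_\ee(t,\cdot)\to\bar u(t,\cdot)$ strongly in $L^1_\loc(\R)$ for every $t\ge0$.
\end{corollary}

Our last result is negative. Assumption~\ref{A1} alone gives neither strong convergence of $u_\ee$ nor a bound on its total variation, even for a Riemann datum bounded away from $0$.

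\begin{proposition}\label{p:cex}
Let $V(u)=(\frac12-u)^+$, $\eta=\one_{[-1,0]}$ and $u_0=\frac14\one_{]-\infty,0[}+\one_{[0,+\infty[}$. For every $t>0$,
\[
\liminf_{\ee\to0^+}\int_{-t/8}^0|u_\ee(t,x)-\bar u(t,x)|\,dx\ge\frac t{24},
\qquad
\liminf_{\ee\to0^+}\ee\,\TV u_\ee(t,\cdot)>0 .
\]
\end{proposition}

We do not know the exact class of pairs $(V,\eta)$ for which $u_\ee$ converges strongly. We also do not know whether Theorem~\ref{t:tv} holds for the constant kernel and smooth concave $V$, except when $V$ is affine (Remark~\ref{r:affine}).

Several ingredients come from earlier work. The comparison with a Riccati equation is used in~\cite{CCMS1}, and the unknown $\log u_\ee$ in~\cite{BS1}. The entropy balance for $w_\ee$ is a form of~\cite[Proposition 3.1]{CDH}; see also~\cite{CCMS2}. A Fourier argument for passing from $w_\ee$ to $u_\ee$ appears in~\cite{DH}. The main new ingredients are the equation for $V(w_\ee)-V(u_\ee)$, a localization that separates small from large variation, a rigidity argument at scale $\ee$, and a family of entropies depending on both $u_\ee$ and $w_\ee$.

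Notation and basic identities are collected in \S\ref{s:pre}. Theorems~\ref{t:ol} and~\ref{t:tv} are proved in \S\ref{s:ol} and \S\ref{s:tv}, Theorem~\ref{t:conv} and Corollary~\ref{c:conv} in \S\ref{s:conv}, and Proposition~\ref{p:cex} in \S\ref{s:cex}.

\section{Well-posedness and basic identities for fixed $\ee>0$}\label{s:pre}
From now on we write $u,w$ for $u_\ee,w_\ee$, and we set
\[
g:=V(w),\qquad a:=-V'(w)\ge0 .
\]
If $V$ is only Lipschitz continuous, we fix a Borel representative of $V'$. The following facts are known; see~\cite[Proposition 2.1]{CCMS2} and, for the maximum principle in this form,~\cite[\S2]{KP}.

\begin{proposition}\label{p:wp}
Under Assumption~\ref{A1}, problem~\eqref{e:nl} has a unique bounded distributional solution. It is continuous in time with values in $L^1_\loc(\R)$, and $\operatorname{ess\,inf}u_0\le u\le\operatorname{ess\,sup}u_0$. If $V\in C^2$ and $u_0$ is Lipschitz continuous, then $u$ is Lipschitz continuous on every strip $[0,T]\times\R$.
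\end{proposition}

Let $\gamma(z):=\eta(-z)$ and $\gamma_0:=\gamma(0^+)$. Let $\mu$ be the restriction of $-\gamma'$ to $]0,+\infty[$, which is a nonnegative measure of mass $\gamma_0$. For a bounded function $h$, and for an integrable function or a finite measure $\kappa$, we set
\[
h^z(t,x):=h(t,x+\ee z),\qquad \kappa\star h:=\int h^z\,\kappa(dz).
\]
Thus $w=\gamma\star u$ and $(\kappa_1\ast\kappa_2)\star h=\kappa_1\star(\kappa_2\star h)$. Since $\gamma'=\gamma_0\delta_0-\mu$ on $\R$,
\begin{equation}\label{e:dx}
\ee\,\partial_x(\gamma\star h)=\int(h^z-h)\,d\mu=\mu\star h-\gamma_0h .
\end{equation}
We apply this to $h=u$, and to $h=ug$ in the equation $\partial_tw=-\partial_x(\gamma\star(ug))$. It follows that $w$ and $g$ are Lipschitz continuous in $(t,x)$, with constants $O(1/\ee)$, and that $\ee|\partial_xw|\le\gamma_0$.

We denote by $\dot h:=\partial_th+\partial_x(gh)-h\partial_xg$ the material derivative. The flow of $g$ is bi-Lipschitz. Hence, if $h$ and $\dot h$ are bounded, $h$ is Lipschitz continuous along a.e.\ flow line, with derivative $\dot h$, and the chain rule holds for the material derivative. From~\eqref{e:nl} and~\eqref{e:dx} we get
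\begin{equation}\label{e:dots}
\dot u=au\,\partial_xw=\frac{au}{\ee}\int(u^z-u)\,d\mu,
\qquad
\dot w=\frac1\ee\int u^z\,(g-g^z)\,d\mu .
\end{equation}

Under Assumption~\ref{A2} we identify $\mu$ with its density, and we set $\Gamma(z):=\one_{[0,+\infty[}(z)\int_z^\infty\gamma=m_\eta\tilde\eta(-z)$. Then
\begin{equation}\label{e:Gamma}
\gamma\le D\mu,\qquad \gamma(z)\le\gamma_0e^{-z/D},\qquad \Gamma\le D\gamma,\qquad \ee\,\partial_x(\Gamma\star u)=w-u .
\end{equation}

Finally, we recall Wiener's Tauberian theorem~\cite[Chapter 9]{Rudin}: if the Fourier transform of $\kappa\in L^1(\R)$ has no zeros, then the functions $\psi\ast\kappa$ with $\psi\in C_c^\infty(\R)$ are dense in $L^1(\R)$.

\section{Proof of Theorem~\ref{t:ol}}\label{s:ol}
\step1 the equation for $E:=V(w)-V(u)$. By~\eqref{e:dots},
\[
\dot E=\frac a\ee\int\big[u^z(g^z-g)-uV'(u)(u^z-u)\big]\,d\mu .
\]
We substitute $g^z-g=E^z-E+V(u^z)-V(u)$ and use $f'=V+uV'$. This gives the identity
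\[
\dot E=\frac a\ee\int u^z(E^z-E)\,d\mu+\frac a\ee\int\big[f(u^z)-f(u)-f'(u)(u^z-u)\big]\,d\mu .
\]
The last integrand is at most $-\delta(u^z-u)^2$. By Jensen's inequality and $\gamma\le D\mu$,
\[
E^2\le A^2(w-u)^2\le A^2\int(u^z-u)^2\gamma(z)\,dz\le A^2D\int(u^z-u)^2\,d\mu .
\]
Since $a\ge\delta$, we obtain
\begin{equation}\label{e:ric}
\dot E\le\frac a\ee\int u^z(E^z-E)\,d\mu-\frac{E^2}{K_0\ee},\qquad K_0:=\frac{A^2D}{\delta^2}.
\end{equation}

\step2 comparison. Let $\theta(t):=(1/A+t/(K_0\ee))^{-1}$, so that $\theta'=-\theta^2/(K_0\ee)$. The function $h:=(E-\theta)^+$ vanishes at $t=0$, because $E\le A$. On the set $\{E>\theta\}$ we have $E^2\ge\theta^2$ and $E^z-E\le h^z$. Hence~\eqref{e:ric} gives
\[
\dot h\le \frac{A\gamma_0}{\ee}\|h(t,\cdot)\|_{L^\infty}\quad\text{a.e.}
\]
Integrating along the flow lines and applying Gronwall's lemma, we find $h=0$. Thus $E\le K_0\ee/t$. Where $u>w$ we have $E\ge\delta(u-w)$, and the first inequality in~\eqref{e:ol} follows. It is equivalent to the second one by the last identity in~\eqref{e:Gamma}. \qed

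\medskip
We record a consequence. Let $\omega\in W^{1,1}(\R)$ be nonnegative. We write $|w-u|=(w-u)+2(u-w)^+$ and integrate the first term by parts, using~\eqref{e:Gamma} and $0\le\Gamma\star u\le m_\eta$. The result is
\begin{equation}\label{e:L1}
\int\omega\,|w-u|(t,\cdot)\,dx\le\ee\, m_\eta\int|\omega'|\,dx+2\min\Big\{1,\frac{K\ee}t\Big\}\int\omega\,dx .
\end{equation}

\section{Proof of Theorem~\ref{t:tv}}\label{s:tv}
We fix a final time $T$ and cover the line by intervals of length $2T$. If the datum has small variation near an interval, a weighted total variation of $\log u$ decreases (\S\ref{ss:small}). For any interval, Theorem~\ref{t:ol} shows that the variation at time $T$ exceeds the nearby initial variation by at most a constant (\S\ref{ss:large}). We use the second estimate only where the initial variation is not small, and there the constant can be absorbed.

\subsection{Reductions and the equation for $\partial_x\log u$}
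The rescaling $(t,x)\mapsto(\ee t,\ee x)$ preserves total variations and the bound $u_0\ge m$. We may therefore take $\ee=1$.

We may also assume that $u_0$ is Lipschitz continuous, with finite total variation. Indeed, mollification preserves the bounds on $u_0$ and does not increase its total variation. The functions $w$ corresponding to the mollified data are uniformly Lipschitz continuous, so we can pass to the limit in~\eqref{e:nl}. By uniqueness, the solutions converge weakly-$\ast$ to $u$ at each time, and the total variation is lower semicontinuous.

In this section, constants depend only on $V$, $\eta$ and $m$. Let $M$ be a bound for $|V|$, $|V'|$ and $|V''|$, and set
\[
v:=\partial_xu,\qquad \rho:=\partial_x\log u,\qquad \rho_0:=\rho(0,\cdot).
\]
These functions are bounded on strips, and $m|\rho|\le|v|\le|\rho|$. It suffices to prove that $\|\rho(T,\cdot)\|_{L^1}\le C\|\rho_0\|_{L^1}$ for every $T$.

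By~\eqref{e:dots}, $\partial_t\log u+g\rho=a\,\gamma\star v$. We differentiate in $x$ and use~\eqref{e:dx}:
\[
\partial_t\rho+\partial_x(g\rho)=a\,\mu\star v+\partial_xa\;\gamma\star v-\gamma_0av .
\]
The chain rule then gives
\begin{equation}\label{e:rho1}
\partial_t|\rho|+\partial_x(g|\rho|)\le\Big|\int\big(a\mu(z)+\partial_xa\,\gamma(z)\big)v^z\,dz\Big|-\gamma_0a|v| .
\end{equation}
Note that $|\partial_xa|\le M|\partial_xw|\le M\gamma_0$. Since $\gamma\le D\mu$, the kernel $a\mu+\partial_xa\,\gamma$ is nonnegative when $(t,x)$ lies outside the set
\[
\mathcal B:=\big\{(t,x):|\partial_xw|>\delta/(MD)\big\}.
\]
On $\mathcal B$ its negative part is at most $M\gamma_0\gamma$. Applying~\eqref{e:dx} to $h=|v|$, we deduce from~\eqref{e:rho1} that
\begin{equation}\label{e:rho2}
\partial_t|\rho|+\partial_x\big(g|\rho|-a\,\gamma\star|v|\big)\le2M\gamma_0\,\one_{\mathcal B}\;\gamma\star|v| .
\end{equation}

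We will test these inequalities with exponentially decaying weights. If $\omega>0$ and $|\omega'|\le\sigma\omega$, then $\omega(x)\le e^{\sigma|z|}\omega(x+z)$, and hence
\begin{equation}\label{e:weight}
\int\omega\,|\kappa\star h|\,dx\le\Big(\int|\kappa(z)|e^{\sigma|z|}dz\Big)\int\omega|h|\,dx .
\end{equation}
Set $\lambda:=1/(2D)$. By~\eqref{e:Gamma}, $\int\gamma e^{\lambda z}dz\le2D\gamma_0$, and $\Gamma e^{\lambda z}$ is integrable. An integration by parts shows that $\mu e^{\lambda z}$ is integrable as well.

As a first application, we test~\eqref{e:rho2} with $e^{-|x|/R}$, where $R\ge2D$. We apply Gronwall's lemma and let $R\to\infty$ to get
\begin{equation}\label{e:short}
\|\rho(t,\cdot)\|_{L^1}\le e^{Ct}\|\rho_0\|_{L^1}.
\end{equation}
Only large times remain to be treated. For $T>0$ and $x_0\in\R$ we set
\[
\omega(x):=e^{-|x-x_0|/T},\qquad Y(t):=\int\omega|\rho(t,\cdot)|\,dx .
\]

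\subsection{Regions of small variation}\label{ss:small}
\begin{lemma}\label{l:small}
There are constants $\theta_1,C_1>0$ such that, if $T\ge2D$ and $Y(0)\le\theta_1$, then
\[
\int_{x_0-T}^{x_0+T}|\rho(T,x)|\,dx\le C_1Y(0).
\]
\end{lemma}
\begin{proof}
For a constant $N$ to be chosen, let
\[
\varphi(t,x):=\Big(1+e^{\lambda(|x-x_0|-T-N(T-t))}\Big)^{-1},\qquad\chi:=\varphi(1-\varphi),\qquad Z(t):=\int\varphi|\rho|\,dx .
\]
Then $\partial_t\varphi=-\lambda N\chi$, $|\partial_x\varphi|\le\lambda\chi\le\lambda\varphi$ and $|\partial_x\chi|\le\lambda\chi$. Since $\gamma(z)e^{\lambda z}\le\gamma_0$,
\[
\varphi\,|\partial_xw|\le\int\gamma(z)e^{\lambda z}\varphi^z|v^z|\,dz\le\gamma_0Z(t).
\]
Let $\theta:=\delta/(4MD\gamma_0)$. As long as $Z(t)\le2\theta$, the last inequality shows that $\varphi\le1/2$ on $\mathcal B$, and so $\varphi\le2\chi$ on $\mathcal B$. At such times, \eqref{e:rho2} and~\eqref{e:weight} give
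\begin{align*}
Z'&\le\lambda(M-N)\int\chi|\rho|\,dx+(\lambda M+4M\gamma_0)\int\chi\;\gamma\star|v|\,dx\\
&\le\big[\lambda(M-N)+2D\gamma_0(\lambda M+4M\gamma_0)\big]\int\chi|\rho|\,dx .
\end{align*}
We choose $N$ so that the bracket vanishes. Since $Z$ is Lipschitz continuous, $Z(0)\le\theta$ then implies $Z(T)\le Z(0)$.

Because $\lambda T\ge1$, we have $\varphi(0,\cdot)\le e^{N+1}\omega$. Also, $\varphi(T,\cdot)\ge1/2$ on $[x_0-T,x_0+T]$. The lemma follows with $\theta_1=\theta e^{-N-1}$ and $C_1=2e^{N+1}$.
\end{proof}

\subsection{Regions of large variation}\label{ss:large}
\begin{lemma}\label{l:large}
There are constants $T_0\ge\max\{1,2D\}$ and $C_2$ such that $Y(T)\le Y(0)+C_2$ whenever $T\ge T_0$.
\end{lemma}
\begin{proof}
Let $c:=\gamma_0\delta m$. Testing~\eqref{e:rho1} with $\omega$ gives
\begin{equation}\label{e:Y}
Y'\le\Big(\frac MT-c\Big)Y+M\int\omega|\mu\star v|\,dx+M\gamma_0\int\omega|\gamma\star v|\,dx .
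\end{equation}
We compare the last two terms with $\Gamma\star v=w-u$. The Fourier transform of $\Gamma$ has no zeros: indeed $\hat\Gamma(0)=m_\eta>0$, while $i\xi\hat\Gamma(\xi)=1-\hat\gamma(\xi)$ and $|\hat\gamma(\xi)|<1$ for $\xi\ne0$. By Wiener's theorem there are $\psi_1,\psi_2\in C_c^\infty(\R)$ such that the remainders $\kappa_1:=\mu-\psi_1\ast\Gamma$ and $\kappa_2:=\gamma-\psi_2\ast\Gamma$ satisfy
\[
M\|\kappa_1\|_{L^1}+M\gamma_0\|\kappa_2\|_{L^1}<c/4 .
\]
The functions $\kappa_ie^{\lambda|z|}$ are integrable. By dominated convergence, the same inequality holds with $\kappa_ie^{|z|/T}$ in place of $\kappa_i$ for all $T\ge T_0$, if $T_0$ is large. We also require $M/T_0\le c/4$. Now
\[
\mu\star v=\kappa_1\star v+\psi_1\star(w-u),\qquad\gamma\star v=\kappa_2\star v+\psi_2\star(w-u),
\]
so~\eqref{e:Y} and~\eqref{e:weight} yield
\[
Y'\le-\frac c2Y+C\int\omega|w-u|\,dx .
\]
By~\eqref{e:L1}, for $0\le t\le T$ the last integral is at most
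\[
2m_\eta+4T\min\{1,K/t\}\le2m_\eta+4(1+K)\frac{T}{1+t}\le C(1+T-t).
\]
Therefore $Y(T)\le Y(0)+C\int_0^\infty e^{-cs/2}(1+s)\,ds$.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{t:tv}}
For $T\le T_0$ we use~\eqref{e:short}. Let $T\ge T_0$. For $j\in\mathbb Z$, let $\omega_j$ and $Y_j$ correspond to $x_0=2jT$, and let $I_j:=[(2j-1)T,(2j+1)T]$. If $Y_j(0)\le\theta_1$, Lemma~\ref{l:small} gives $\int_{I_j}|\rho(T,\cdot)|\le C_1Y_j(0)$. Otherwise Lemma~\ref{l:large} gives
\[
\int_{I_j}|\rho(T,\cdot)|\,dx\le e\,Y_j(T)\le e\Big(1+\frac{C_2}{\theta_1}\Big)Y_j(0).
\]
Since $\sum_j\omega_j\le2/(1-e^{-2})$, summing over $j$ yields $\|\rho(T,\cdot)\|_{L^1}\le C\|\rho_0\|_{L^1}$. \qed

\begin{remark}\label{r:affine}
Let $V$ be affine, and let $\eta$ be any compactly supported kernel as in Assumption~\ref{A1}. Then $\partial_xa=0$, so~\eqref{e:rho2} holds with zero right-hand side. Testing with $e^{-|x|/R}$ and letting $R\to\infty$, we see that $\|\rho(t,\cdot)\|_{L^1}\le\|\rho_0\|_{L^1}$. In this case the conclusion of Theorem~\ref{t:tv} holds with $C=1/m$.
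\end{remark}

\section{Proof of Theorem~\ref{t:conv} and of Corollary~\ref{c:conv}}\label{s:conv}
In this section $A>0$ is a Lipschitz constant for $V$, and limits are taken as $\ee\to0^+$. Convergence of functions of $(t,x)$ in $L^1_\loc$ refers to $[0,+\infty[\times\R$.

\subsection{Proof of part i) and of Corollary~\ref{c:conv}}\label{ss:i}
\mbox{}

\step1 entropy balance. Let $\alpha\in C^2([0,1])$ be convex, and let $Q'=\alpha'f'$ and $I'=\alpha'V'$. Set
\[
B_\alpha(p,q):=\int_q^p\big(\alpha'(\sigma)-\alpha'(p)\big)V'(\sigma)\,d\sigma\ge0,\qquad
\mathcal R_\alpha:=\gamma\star\big(uI(w)\big)-wI(w).
\]
We have $\alpha'(p)(V(p)-V(q))=I(p)-I(q)-B_\alpha(p,q)$. Moreover, by~\eqref{e:dx},
\[
\frac1\ee\int u^z\big(I(w)-I(w^z)\big)d\mu=I(w)\partial_xw-\partial_x\big[\gamma\star(uI(w))\big]=-wI'(w)\partial_xw-\partial_x\mathcal R_\alpha .
\]
Multiplying the equation for $\dot w$ in~\eqref{e:dots} by $\alpha'(w)$, we thus obtain
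\begin{equation}\label{e:ent}
\partial_t\alpha(w)+\partial_x\big[Q(w)+\mathcal R_\alpha\big]=-\frac1\ee\int u^zB_\alpha(w,w^z)\,d\mu\le0 .
\end{equation}
Since $\mathcal R_\alpha=\int u^z(I(w^z)-I(w))\gamma(z)\,dz$ and $V$ is monotone,
\begin{equation}\label{e:R}
|\mathcal R_\alpha|\le\|\alpha'\|_{L^\infty}\int|g^z-g|\,\gamma(z)\,dz .
\end{equation}

\step2 at scale $\ee$, the speed $g$ almost solves Burgers' equation. Take $\alpha(\sigma)=\sigma^2/2$. From $|\sigma-p|\ge|V(\sigma)-V(p)|/A$ we get $B_\alpha(p,q)\ge|V(p)-V(q)|^2/(2A)$. The functions under the derivatives in~\eqref{e:ent} are uniformly bounded, so
\[
d_\ee:=\frac1\ee\int u^z|g^z-g|^2\,d\mu
\]
is bounded in $L^1_\loc$, uniformly in $\ee$. By~\eqref{e:dots} and the Cauchy--Schwarz inequality,
\begin{equation}\label{e:burg}
\ee\,|\partial_tg+g\partial_xg|\le A\ee|\dot w|\le A\sqrt{\gamma_0\,\ee\, d_\ee}\to0\quad\text{in }L^1_\loc .
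\end{equation}

\step3 we show that $g^z-g\to0$ in $L^1_\loc$ for every $z>0$. There is $C_0$, independent of $\ee$, such that $|g|\le C_0$ and $\ee|\nabla g|\le C_0$. Fix $\theta>0$. We claim that there is an integer $n>z$ such that every function $G(s,y)$ on $[-n,n]^2$ with $|G|\le C_0$ and $|\nabla G|\le C_0$ satisfies
\begin{equation}\label{e:rigid}
|G(0,z)-G(0,0)|\le\theta+n\iint_{[-n,n]^2}|\partial_sG+G\partial_yG|\,ds\,dy .
\end{equation}
Otherwise, for each $n$ there is a function $G_n$ violating~\eqref{e:rigid}, and for this function the integral is at most $2C_0/n$. A subsequence converges locally uniformly to a Lipschitz continuous solution $G$ of $\partial_sG+G\partial_yG=0$ on the whole plane, with $G(0,z)\ne G(0,0)$. Such a solution is constant on each line $s\mapsto(s,y+sG(0,y))$. The lines corresponding to $y=0$ and $y=z$ have different slopes, so they meet at a positive or negative time. This is a contradiction, and the claim is proved.

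We apply~\eqref{e:rigid} to $G(s,y)=g(t+\ee s,x+\ee y)$, for $t\ge n\ee$, and integrate over $(t,x)$ in a compact set $\Omega$. By~\eqref{e:burg}, $\limsup\|g^z-g\|_{L^1(\Omega)}\le\theta|\Omega|$, and $\theta$ is arbitrary. By~\eqref{e:R} and dominated convergence, it follows that
\begin{equation}\label{e:R0}
\mathcal R_\alpha\to0\quad\text{in }L^1_\loc .
\end{equation}

\step4 passage to the limit. Let $\nu$ be the Young measure of a subsequence of $w$. Since $w(0,\cdot)\to u_0$ in $L^1_\loc(\R)$, \eqref{e:ent} and~\eqref{e:R0} give
\[
\iint\big[\langle\nu,\alpha\rangle\partial_t\varphi+\langle\nu,Q\rangle\partial_x\varphi\big]\,dx\,dt+\int\alpha(u_0)\varphi(0,\cdot)\,dx\ge0
\]
for every convex $\alpha\in C^2$ and every test function $\varphi\ge0$. DiPerna's uniqueness theorem states that a Young measure on a bounded interval with this property equals $\delta_{\bar u}$. See~\cite{DiPerna}, and~\cite[Chapter 6]{EGH} for this formulation of the initial condition; the proof, by doubling of variables, uses only the Lipschitz continuity of $f$. Hence $w\to\bar u$ in $L^1_\loc$.

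Now fix $t>0$. For $\varphi\in C_c^\infty(\R)$, the maps $t\mapsto\int w\varphi\,dx$ are uniformly Lipschitz continuous, so $w(t,\cdot)$ converges weakly-$\ast$ to $\bar u(t,\cdot)$. Any sequence has a subsequence along which $w(s,\cdot)\to\bar u(s,\cdot)$ in $L^1_\loc(\R)$ for a.e.\ $s<t$. For such $s$ and for $\varphi\ge0$, \eqref{e:ent} gives
\[
\limsup\int w(t,\cdot)^2\varphi\,dx\le\int\bar u(s,\cdot)^2\varphi\,dx+C_\varphi(t-s).
\]
Since $\bar u$ is continuous in time with values in $L^1_\loc(\R)$, letting $s\uparrow t$ shows that the convergence at time $t$ is strong. This proves part i). As $u-w$ tends weakly-$\ast$ to $0$, we also have
\begin{equation}\label{e:weak}
u(t,\cdot)\overset{\ast}{\rightharpoonup}\bar u(t,\cdot)\quad\text{for every }t\ge0 .
\end{equation}

For Corollary~\ref{c:conv}, we apply~\eqref{e:L1} to the function $\omega$ that equals $1$ on $[-R,R]$, vanishes outside $[-2R,2R]$ and is affine in between. The convergence then follows from part i). \qed

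\subsection{Proof of part ii)}
Write $\mu=\mu_a+\mu_s$ for the absolutely continuous and singular parts, with masses $p>0$ and $q\ge0$. For $\xi\ne0$ we have $|\hat\mu(\xi)|<\gamma_0$, because $p>0$. Since $i\xi\hat\gamma=\gamma_0-\hat\mu$ and $\hat\gamma(0)=1$, the function $\hat\gamma$ has no zeros. By Wiener's theorem, $\mu_a$ can be approximated in $L^1$ by functions $\psi\ast\gamma$, and then $\int\psi$ approximates $p$. By part i), $(\psi\ast\gamma)\star u=\psi\star w\to\bar u\int\psi$. Therefore
\begin{equation}\label{e:mua}
\mu_a\star u\to p\bar u\quad\text{in }L^1_\loc .
\end{equation}

For a constant $k>0$, \eqref{e:dots} gives
\[
\partial_t(u-k)^++\partial_x\big[g(u-k)^+\big]=k\,\one_{\{u>k\}}\,a\,\partial_xw .
\]
Multiplying by $\ee$, and recalling that $\ee\partial_xw$ is bounded, we find
\begin{equation}\label{e:w0}
\one_{\{u>k\}}\,a\,\ee\partial_xw\overset{\ast}{\rightharpoonup}0 .
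\end{equation}

Let $\nu$ be the Young measure of a subsequence of $u$. Its barycenter is $\bar u$, by~\eqref{e:weak}. Let $k^*(t,x)$ be the maximum of the support of $\nu_{t,x}$. It suffices to show that $k^*=\bar u$ a.e. Suppose not. Where $k^*>\bar u$ we have $0<\bar u<1$. Approximating $k^*$ from both sides by rationals, we find constants $0<k<k'\le1$ and $c>0$, and a bounded set $S$ of positive measure, such that on $S$
\[
c\le\bar u\le1-c,\qquad k<k^*\le k',\qquad p(\bar u-k)+q(k'-k)\le-c .
\]
On $S\cap\{u>k\}$, \eqref{e:dx} gives
\[
\ee\partial_xw\le-c+|\mu_a\star u-p\bar u|+\mu_s\star(u-k')^+ .
\]
The second term on the right tends to $0$ in $L^1(S)$ by~\eqref{e:mua}. So does the third, since it is nonnegative and its weak-$\ast$ limit $q\langle\nu,(\cdot-k')^+\rangle$ vanishes on $S$. By part i) and the hypothesis on $V'$, there is $\delta_c>0$ such that $a\ge\delta_c$ on $S$, outside a subset whose measure tends to $0$. Hence
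\[
\limsup\iint_S\one_{\{u>k\}}\,a\,\ee\partial_xw\le-c\,\delta_c\iint_S\nu_{t,x}\big(]k,1]\big)<0,
\]
which contradicts~\eqref{e:w0}. \qed

\subsection{Proof of part iii)}
Here $\mu$ may be atomic, and oscillations of $u$ need not be damped. We show instead that they are transported along the characteristics of $\bar u$, and that none are present initially.

\step1 an entropy depending on $u$ and $w$. Let $s:=\sqrt{-V'}$, a positive function of class $C^2$. Fix $c\in[0,1]$ and set
\[
k:=c\,s(c),\qquad r:=u\,s(w),\qquad\beta:=\Big(u-\frac k{s(w)}\Big)^+=\frac{(r-k)^+}{s(w)} .
\]
By~\eqref{e:dots} and $\partial_xg=-s(w)^2\partial_xw$,
\begin{align*}
\partial_t\beta+\partial_x(g\beta)&=k\one_{\{r>k\}}\Big[s(w)\partial_xw+\frac{s'(w)}{s(w)^2}\dot w\Big]\\
&=\frac k\ee\one_{\{r>k\}}\int\Big[r^z-r+u^z\Big(s(w)-s(w^z)+\frac{s'(w)}{s(w)^2}\big(V(w)-V(w^z)\big)\Big)\Big]d\mu .
\end{align*}
By Taylor's formula, the factor multiplying $u^z$ is $O(|w^z-w|^2)$. Also, $\one_{\{r>k\}}(r^z-r)\le(r^z-k)^+-(r-k)^+$. Using~\eqref{e:dx}, we obtain
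\[
\partial_t\beta+\partial_x\big[g\beta-k\,\gamma\star(s(w)\beta)\big]\le\frac C\ee\int u^z|w^z-w|^2\,d\mu .
\]
Let $\alpha(\sigma):=(\sigma-c)^2/2$, and normalize $Q$ by $Q(c)=0$. Then $B_\alpha(p,q)\ge\frac12\min|V'|\,|p-q|^2$. Adding a large multiple $\Lambda$ of~\eqref{e:ent}, with $\Lambda$ depending only on $V$, we get
\begin{equation}\label{e:mixed}
\partial_t\big[\beta+\Lambda\alpha(w)\big]+\partial_x\big[g\beta-k\,\gamma\star(s(w)\beta)+\Lambda Q(w)+\Lambda\mathcal R_\alpha\big]\le0 .
\end{equation}

\step2 passage to the limit. Fix $T>0$ and let $\mathcal T:=\{0\}\cup\{T/n:n\ge1\}$. Any sequence has a subsequence along which $(u-\bar u)^+(t,\cdot)$ converges weakly-$\ast$ to some $H(t,\cdot)$ for all $t\in\mathcal T$. We have $0\le H\le1$ and $H(0,\cdot)=0$. In view of~\eqref{e:weak}, it suffices to prove that $H(T,\cdot)=0$.

Set $b(\sigma):=V(\sigma)-k\,s(\sigma)$. Since $2ss'=-V''$,
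\begin{equation}\label{e:b}
b(c)=f'(c),\qquad b'(c)=\tfrac12f''(c).
\end{equation}
We test~\eqref{e:mixed} between two times $\tau<\tau'$ in $\mathcal T$ with a compactly supported $C^1$ function $\varphi\ge0$. We move the convolution onto $\partial_x\varphi$, and use $0\le\beta\le1$, part i) and~\eqref{e:R0}. At the times $\tau$ and $\tau'$ we use the bound $|\beta-(u-\bar u)^+|\le|\bar u-k/s(w)|$, whose right-hand side converges to $|\bar u-k/s(\bar u)|\le C|\bar u-c|$. We arrive at
\begin{equation}\label{e:H}
\begin{split}
\int(H\varphi)(\tau',\cdot)\,dx\le{}&\int(H\varphi)(\tau,\cdot)\,dx+C\sum_{t\in\{\tau,\tau'\}}\int\big(|\bar u-c|\varphi\big)(t,\cdot)\,dx\\
&+\int_\tau^{\tau'}\!\!\int\Big[\big|\partial_t\varphi+b(\bar u)\partial_x\varphi\big|+C|\bar u-c|^2|\nabla\varphi|\Big]dx\,dt ,
\end{split}
\end{equation}
where $C$ depends only on $V$.

Taking $\tau=0$, $\tau'=T/n$ and $\varphi=\varphi(x)$, we find $\limsup_n\int H(T/n,\cdot)\varphi\le2C\int|u_0-c|\varphi$. On any bounded interval, a fine partition of unity $\{\varphi_i\}$ and suitable constants $c_i$ make $\sum_i\int|u_0-c_i|\varphi_i$ arbitrarily small. Hence
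\begin{equation}\label{e:H0}
H(T/n,\cdot)\to0\quad\text{in }L^1_\loc(\R)\text{ as }n\to\infty .
\end{equation}

\step3 the entropy solution near a characteristic. We use the following classical facts, valid because $f''<0$~\cite[Chapter 11]{Dafermos}. First, $\Lip^-\bar u(t,\cdot)\le C/t$, so $\bar u(T,\cdot)$ is differentiable a.e. Second, if $\bar u(T,\cdot)$ is continuous at $x$, then both traces of $\bar u$ equal $\bar u(T,x)$ along the segment
\[
\xi_x(t):=x-(T-t)f'(\bar u(T,x)),\qquad0<t\le T .
\]
Third, these segments do not cross for $t>0$. Consequently,
\begin{equation}\label{e:exp}
\xi_{x'}(t)-\xi_x(t)\ge\frac tT(x'-x)\quad\text{for }x<x' .
\end{equation}

Fix $\tau=T/n$ with $n\ge2$, and a point $x$ at which $\bar u(T,\cdot)$ is differentiable. Set
\[
c:=\bar u(T,x),\qquad p:=\partial_x\bar u(T,x),\qquad J(t):=\partial_x\xi_x(t)=1-(T-t)f''(c)p .
\]
By~\eqref{e:exp}, $J\ge\tau/T$ on $[\tau,T]$. We claim that, uniformly for $t\in[\tau,T]$,
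\begin{equation}\label{e:lin}
\bar u(t,\xi_x(t)+y)=c+\frac{p\,y}{J(t)}+o(|y|)\quad\text{as }y\to0 .
\end{equation}
Indeed, $\xi_{x'}(t)=\xi_x(t)+J(t)(x'-x)+o(|x'-x|)$. So we can choose continuity points $x'<x''$, both of the form $x+y/J(t)+o(|y|)$, such that $\xi_{x'}(t)<\xi_x(t)+y<\xi_{x''}(t)$. These three points are within $o(|y|)$ of each other. The one-sided Lipschitz bound then places $\bar u(t,\xi_x(t)+y)$ between $\bar u(T,x')-o(|y|)$ and $\bar u(T,x'')+o(|y|)$, which proves~\eqref{e:lin}.

\step4 conclusion. Let $\Psi\in C_c^\infty(\R)$ be nonnegative with unit integral. We use~\eqref{e:H} with $\tau'=T$, with the value $c$ of Step 3, and with
\[
\varphi(t,\xi_x(t)+y):=\frac1\ell\,\Psi\Big(\frac y{\ell\sqrt{J(t)}}\Big),\qquad\ell\to0^+ .
\]
Since $J'=f''(c)p$, \eqref{e:b} and~\eqref{e:lin} give
\[
\partial_t\varphi+b(\bar u)\partial_x\varphi=\Big[b(\bar u)-f'(c)-\frac{J'}{2J}\,y\Big]\partial_x\varphi=o(\ell)\,\partial_x\varphi .
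\]
The support of $\varphi$ has width $O(\ell)$, and on it $|\bar u-c|=O(\ell)$ and $|\nabla\varphi|=O(\ell^{-2})$. Hence all the terms in~\eqref{e:H} that do not contain $H$ tend to $0$. By~\eqref{e:exp}, preimages of null sets under $x\mapsto\xi_x(\tau)$ are null. Thus, for a.e.\ $x$, the points $x$ and $\xi_x(\tau)$ are Lebesgue points of $H(T,\cdot)$ and $H(\tau,\cdot)$ respectively, and we obtain
\[
H(T,x)\le\sqrt{\partial_x\xi_x(\tau)}\;H(\tau,\xi_x(\tau)).
\]
We square this inequality and integrate. Since $x\mapsto\xi_x(\tau)$ is increasing, for every $R>0$
\[
\int_{-R}^RH(T,x)^2\,dx\le\int_{-R'}^{R'}H(\tau,y)^2\,dy,\qquad R':=R+T\max|f'| .
\]
By~\eqref{e:H0}, the right-hand side tends to $0$ as $n\to\infty$. Hence $H(T,\cdot)=0$. \qed

\section{Proof of Proposition~\ref{p:cex}}\label{s:cex}
The cars in $[-\frac23\ee,+\infty[$ never move. The cars behind them come to rest when $w=\frac12$, and this forces them to repeat the density profile on $[-\frac23\ee,\frac13\ee]$ periodically. We now make this precise. Since $u_\ee(t,x)=u_1(t/\ee,x/\ee)$, we first take $\ee=1$.

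Let $u_*$ be the function that equals $u_0$ on $[-\frac23,+\infty[$ and satisfies $u_*(x)=u_*(x+1)$ for $x<-\frac23$. For integers $j\le0$, it equals $\frac14$ on $]j-\frac23,j[$ and $1$ on $]j,j+\frac13[$. Its average $w_*:=\gamma\star u_*$ satisfies $w_*\ge\frac12$, with equality for $x\le-\frac23$.

Define a Lipschitz continuous function $Z$ by
\[
\partial_xZ=u-u_*,\qquad\partial_tZ=-ug,\qquad Z(0,x)=\int_x^{+\infty}(u_*-u_0)\,dy .
\]
Then $0\le Z(0,x)\le e^{-x}$, and $Z(0,x)=0$ for $x\ge-\frac23$. With $Z^1=Z(t,x+1)$ we have $w=w_*+Z^1-Z$, so
\begin{equation}\label{e:Z}
\partial_tZ=-u\big(\tfrac12-w_*+Z-Z^1\big)^+,\qquad\tfrac14\le u\le1 .
\end{equation}
The negative part $Z^-$ is bounded on strips, and~\eqref{e:Z} gives $\partial_tZ^-\le\|Z^-(t,\cdot)\|_{L^\infty}$. By Gronwall's lemma, $Z\ge0$. Since $\partial_tZ\le0$, it follows that $Z=0$ for $x\ge-\frac23$.

For $x<-\frac23$, \eqref{e:Z} gives $\partial_tZ\le-\frac14(Z-Z^1)$. The function $e^{-x-\kappa t}$, with $\kappa:=(1-e^{-1})/4>1/8$, satisfies the corresponding equality. We compare the two on consecutive unit intervals, moving from right to left, and obtain
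\[
0\le Z(t,x)\le e^{-x-\kappa t}.
\]

Returning to general $\ee$, we conclude that
\[
\Big|\int_x^{x'}\big[u_\ee(t,y)-u_*(y/\ee)\big]\,dy\Big|\le\ee\,e^{-(\kappa-1/8)t/\ee}\qquad\text{for }-t/8\le x<x' .
\]
Fix $t>0$, and consider the intervals $]\ee(j-\frac23),\ee j[$ and $]\ee j,\ee(j+\frac13)[$ contained in $]-t/8,0[$. The averages of $u_\ee(t,\cdot)$ on them tend to $\frac14$ and $1$ respectively, uniformly in $j$. Their number is of order $t/\ee$, which proves the lower bound on the total variation. It also follows that $u_\ee(t,\cdot)$ converges weakly-$\ast$ to $\frac12$ on $]-t/8,0[$, so $\bar u(t,\cdot)=\frac12$ there by~\eqref{e:weak}. Finally,
\[
\liminf_{\ee\to0^+}\int_{-t/8}^0\Big|u_\ee(t,x)-\frac12\Big|\,dx\ge\frac t8\Big(\frac23\cdot\frac14+\frac13\cdot\frac12\Big)=\frac t{24},
\]
and the proof is complete. \qed

\begin{thebibliography}{99}
\bibitem{ACT} P.~Amorim, R.~M.~Colombo and A.~Teixeira. On the numerical integration of scalar nonlocal conservation laws. \emph{ESAIM Math. Model. Numer. Anal.} 49 (2015), 19--37.

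\bibitem{BG} S.~Blandin and P.~Goatin. Well-posedness of a conservation law with non-local flux arising in traffic flow modeling. \emph{Numer. Math.} 132 (2016), 217--241.

\bibitem{BS1} A.~Bressan and W.~Shen. On traffic flow with nonlocal flux: a relaxation representation. \emph{Arch. Ration. Mech. Anal.} 237 (2020), 1213--1236.

\bibitem{BS2} A.~Bressan and W.~Shen. Entropy admissibility of the limit solution for a nonlocal model of traffic flow. \emph{Commun. Math. Sci.} 19 (2021), 1447--1450.

\bibitem{Many} G.~M.~Coclite, M.~Colombo, G.~Crippa, N.~De Nitti, A.~Keimer, E.~Marconi, L.~Pflug and L.~V.~Spinolo. Ole\u{\i}nik-type estimates for nonlocal conservation laws and applications to the nonlocal-to-local limit. arXiv:2304.01309.

\bibitem{CCDKP} G.~M.~Coclite, J.-M.~Coron, N.~De Nitti, A.~Keimer and L.~Pflug. A general result on the approximation of local conservation laws by nonlocal conservation laws: the singular limit problem for exponential kernels. \emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire} 40 (2023), 1205--1223.

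\bibitem{CDH} G.~M.~Coclite, N.~De Nitti and K.~Huang. Singular limit for a class of nonlocal conservation laws via compensated compactness. arXiv:2511.15631.

\bibitem{CCMS1} M.~Colombo, G.~Crippa, E.~Marconi and L.~V.~Spinolo. Local limit of nonlocal traffic models: convergence results and total variation blow-up. \emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire} 38 (2021), 1653--1666. arXiv:1808.03529.

\bibitem{CCMS2} M.~Colombo, G.~Crippa, E.~Marconi and L.~V.~Spinolo. Nonlocal traffic models with general kernels: singular limit, entropy admissibility, and convergence rate. \emph{Arch. Ration. Mech. Anal.} 247 (2023). arXiv:2206.03949.

\bibitem{CCS} M.~Colombo, G.~Crippa and L.~V.~Spinolo. On the singular local limit for conservation laws with nonlocal fluxes. \emph{Arch. Ration. Mech. Anal.} 233 (2019), 1131--1167.

\bibitem{Dafermos} C.~M.~Dafermos. \emph{Hyperbolic Conservation Laws in Continuum Physics}. Fourth edition, Springer, 2016.

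\bibitem{DH} N.~De Nitti and K.~Huang. A Volterra equation approach to the local limit of nonlocal traffic models. arXiv:2512.06805.

\bibitem{DiPerna} R.~J.~DiPerna. Measure-valued solutions to conservation laws. \emph{Arch. Ration. Mech. Anal.} 88 (1985), 223--270.

\bibitem{EGH} R.~Eymard, T.~Gallou\"et and R.~Herbin. Finite volume methods. In \emph{Handbook of Numerical Analysis}, Vol.~VII, North-Holland, 2000, 713--1020.

\bibitem{KP} A.~Keimer and L.~Pflug. Nonlocal approximation principle for entropy solutions of scalar conservation laws. arXiv:2605.00635.

\bibitem{Rudin} W.~Rudin. \emph{Functional Analysis}. Second edition, McGraw-Hill, 1991.
\end{thebibliography}

\end{document}
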